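# Exact solution of the strong-measurement phase of the critical three-state Potts model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nahum and Jacobsen argued that the critical 2D Potts model, conditioned on measurements of its bond energies, has a nontrivial fixed point at infinite measurement strength. They conjectured that it is stable, but did not determine its exponents. We solve this fixed point for three states on the triangular lattice, taking the conformal scaling limit of the unmeasured model as input. The conditioned spin correlator is multifractal, and its entire spectrum is given by one trigonometric equation. We prove that the spectrum is unchanged by measurement errors below a nonzero threshold, so it governs a phase. We also show that replicas do not lock at any measurement strength, and that a transition separates this phase from the weak-measurement regime. A Coulomb gas calculation gives the effective central charge.

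## I. Introduction

Suppose that we are shown the domain walls of a critical Potts configuration, but not the colors of the domains. How well can we tell whether two distant spins agree? For the Ising model we simply count the walls between them. With three colors many colorings fit the same walls, so the conditioned ensemble still fluctuates. If the picture is also slightly noisy, it is not obvious that the large-scale information in it survives.

This problem arises in the study of Bayesian critical points by Nahum and Jacobsen [1]. For the critical Potts model with $Q>2$, as a function of the strength $\lambda$ of bond-energy measurements, they proposed the renormalization group (RG) flows
$$0\;\longrightarrow\;\mathcal W\;\longleftarrow\;\mathcal U\;\longrightarrow\;\mathcal S .$$
They obtained the exponents of $\mathcal W$ perturbatively in $Q-2$. The fixed point $\mathcal S$ at $\lambda=\infty$ is beyond that expansion. Its stability and the existence of the intermediate transition were conjectured.

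Later work has concentrated on the intermediate transition. In the Ising model [1,2] it lies on a "higher Nishimori line", which fixes one exponent exactly [3,4]. Ref. [5] extends this to Potts models for measurements of the $\mathbb Z_Q$-valued difference across each bond. Perfect measurements of that kind fix the configuration up to a global shift, so they do not lead to $\mathcal S$. We know of no previous determination of its exponents.

Our main result is the **exact multifractal spectrum of the strong-measurement phase** for $Q=3$. Let $G_M(r)$ be the spin correlator at distance $r$, conditioned on the outcomes $M$.

**Theorem.** *Assume the properties of the unmeasured model listed in Sec. II B. There is an $\epsilon_0>0$ such that, if every bond of the triangular lattice is measured with error rate $\epsilon\le\epsilon_0$, then for every real $k>0$*
$$\mathbb E_M|G_M(r)|^k=r^{-2x_k+o(1)},\qquad x_k=\frac1{60}\left(\frac{25\theta_k^2}{\pi^2}-1\right),\tag{1}$$
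*where $\theta_k$ is the smallest solution above $\pi/5$ of*
$$f(\theta)\equiv(2\cos\theta-1)\,\frac{\sin(5\theta/6)}{\sin(\theta/2)}=2^{1-k}-1.\tag{2}$$

| $k$ | 1 | 2 | 3 | $\infty$ |
|---|---|---|---|---|
| $x_k$ | $4/135$ | 0.0475 | 0.0576 | 0.0688 |

Thus the mean of $|G_M|$ decays as $r^{-8/135}$. The much faster decay $r^{-4/15}$ of the mean of $G_M$ comes from cancellation of signs.

Sec. III treats **perfect measurement**. We reduce $G_M$ to a count of nested circuits, and find their statistics from the continuum description of spin clusters in Refs. [6,7] and the conformal radius formulas of Refs. [8,9]. This use of conformal radii follows earlier work on nesting exponents [9,10].

Secs. IV and V prove **stability against errors**. The mechanism is that a four-arm exponent exceeds 2. This is related to the known stability of spin clusters under bond dilution [11], but our errors both erase and create walls, and the correlator is dominated by rare events. We remove errors scale by scale, an idea borrowed from fault-tolerant computation [12].

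Sec. VI draws the consequences for the **global phase diagram**, and Sec. VII computes the **effective central charge**.

## II. The measured Potts model: generalities

### A. Protocol and notation

The spins $\sigma_z\in\mathbb Z_3$ have weight $\exp(J\sum\delta_{\sigma_z,\sigma_{z'}})$, with $e^J=2\cos(\pi/9)$ at the critical point. We also represent them by planar unit vectors $S_z$, whose scalar products are $1$ or $-\frac12$. For sites $o,z$ at distance $r$,
$$G_M=\langle S_o\cdot S_z\rangle_M .$$

A bond is a *wall* if its two spins differ. Given $\sigma$, the outcomes on different bonds are independent, and each depends only on whether its bond is a wall. The error rate is at most $\epsilon$ if this can be guessed from the outcome with error probability at most $\epsilon$ in both cases. For the Gaussian protocol of Ref. [1], with noise variance $1/2\lambda$, we have $\epsilon\le e^{-\lambda/4}$. For its binary protocol, $\epsilon=\max(1-p_+,1-p_-)$.

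A *cluster* is a connected component of equal spins. A *circuit* is a monochromatic simple closed lattice path. Given two sites, list in order the cluster of the first, all clusters that separate the two, and the cluster of the second. Define
$$N(o,z)=\text{the number of color changes along this list}.$$
We define $N(\gamma,\gamma')$ for two circuits in the same way. On a triangulation, a finite cluster separates two sites exactly when it contains a circuit that does.

We write $H(R)$ for the lattice hexagon of radius $R$, or $H(e,R)$ if it is centered at $e$. An annulus has a *pinch* if two distinct clusters of the configuration restricted to it have the same color and both join its two boundaries.

### B. Input from the unmeasured model

We use three properties of the pure critical model.

**(i) Crossing estimates.** Fortuin–Kasteleyn (FK) clusters obey the Russo–Seymour–Welsh (RSW) bounds [13]. App. A deduces the following mixing property. If $F\ge0$ depends on spins and outcomes in $H(R)$, and $F'\ge0$ on those outside $H(2R)$, then
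$$C^{-1}\le\frac{\mathbb E[FF']}{\mathbb E F\;\mathbb E F'}\le C.\tag{3}$$

**(ii) Exponents.** The spin has dimension $2/15$. In an annulus of aspect ratio $K\to\infty$, a monochromatic crossing has probability $K^{-7/80+o(1)}$. Four crossings that alternate between one color and its complement have probability $K^{-143/60+o(1)}$. A pinch implies this last event.

**(iii) Scaling limit.** Nested circuits in a disc with monochromatic boundary converge to their counterparts in the colored conformal loop ensemble $\mathrm{CLE}_{24/5}$ [6], with its conformal Markov property.

Properties (ii) and (iii) express the standard conformal invariance of the Potts model. Refs. [7,8] derive the spin-cluster scaling limit and arm exponents on the square lattice from the convergence of FK loops to CLE. A proof of that convergence has recently appeared [14], as has a universality theorem covering FK loops on the triangular lattice [15]. We do not redo Refs. [7,8] on the triangular lattice, and in this sense (ii) and (iii) are assumptions. No replica limit or scaling assumption about the measured model enters the Theorem.

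## III. Perfect measurement

### A. Two colorings with the same walls

**Lemma 1.** *Let $\sigma,\sigma'$ have the same walls on a triangulated region $X$.*

*(a) If $X$ is simply connected, they have the same values of $N$.*

*(b) If $X$ is an annulus in which $\sigma$ has no pinch, there are a simple closed path $\zeta$ around the hole and a color permutation $\pi$ such that $\sigma'=\pi\sigma$ on $\zeta$.*

*Proof.* Set $u=\sigma'-\sigma$ and $v=\sigma'+\sigma$ modulo 3. Across any bond the increments of $\sigma$ and $\sigma'$ agree up to sign, so $u$ or $v$ is unchanged. A nonconstant function on a triangle changes across at least two of its edges. Hence $u$ or $v$ is constant on every triangle.

Let $U$ consist of the sites, bonds and triangles on which $u$ is constant, and define $V$ likewise. Then $U\cup V=X$, and the components of $U\cap V$ are the clusters. Form a bipartite graph $\Gamma$ whose vertices are the components of $U$ and of $V$, with one edge for each cluster. The Mayer–Vietoris sequence, with $\mathbb Z_2$ coefficients, is
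$$H_1(U)\oplus H_1(V)\longrightarrow H_1(X)\stackrel{\partial}{\longrightarrow}H_1(\Gamma)\longrightarrow0 .$$
Here $\partial$ sends a loop to a cycle of $\Gamma$ made of clusters that the loop meets.

(a) In this case $\Gamma$ is a tree. Any lattice path gives a walk in $\Gamma$ through the clusters it visits. So if two clusters are not adjacent edges of $\Gamma$, a third cluster separates them. Consecutive clusters in the list defining $N$ therefore share the value of $u$ or of $v$. They have equal colors in $\sigma'$ exactly when they do in $\sigma$.

(b) The two boundary loops have the same image under $\partial$. If it is nonzero, $\Gamma$ has a simple cycle of clusters that all cross the annulus. If this cycle has length two, its clusters share both $u$ and $v$, and so have the same color. Otherwise it has at least four clusters, and again two have the same color. Both cases give a pinch, so $\partial=0$. By exactness, $U$ or $V$ contains a closed path around the hole. On this path $\sigma'=\pm\sigma+\text{const}$. ∎

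Part (a) also applies when the walls agree only between two nested circuits. We make both configurations constant beyond the circuits, which does not change $N$.

### B. The conditioned correlator

Let $\gamma$ be a circuit. Inside it, exchange the two colors that differ from its own. This Kempe move preserves the walls and the Boltzmann weight, and it reflects the enclosed vectors in the axis $S_\gamma$. In an average at fixed walls, with $o$ inside $\gamma$ and $z$ outside, we may therefore replace
$$S_o\;\to\;(S_o\cdot S_\gamma)\,S_\gamma .\tag{4}$$
The same holds for any vector that depends covariantly on the enclosed spins.

Apply (4) to one circuit from each separating cluster, working outwards from $o$ and from $z$. This replaces $S_o\cdot S_z$ by the product of the scalar products of consecutive clusters, which is $(-\frac12)^N$. By Lemma 1(a), the walls determine $N$. Hence
$$G_{\rm walls}=\left(-\tfrac12\right)^{N(o,z)},\qquad G_M=\mathbb E\left[\left(-\tfrac12\right)^{N(o,z)}\,\Big|\,M\right].\tag{5}$$
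The second identity holds at every measurement strength.

### C. Statistics of nested circuits

Consider the scaling limit in the unit disc with boundary color 1. Let $\gamma_1$ be the outermost circuit around the origin with a different color, and let $e^{-T}$ be its conformal radius. We need $\Phi(x)=\mathbb E\,e^{xT}$. We first compute the analogous function $\Psi(x)$ for the outermost circuit of color 2.

Call color 2 red and the other two colors blue. The construction of Ref. [6] explores towards the origin through nested domains of four types. These have wired blue FK boundary ($W$), free FK boundary ($F$), a blue interface ($B$), or a red interface ($R$). The steps are as follows, where BCLE denotes the boundary conformal loop ensemble.

- From $W$, a $\mathrm{CLE}_{24/5}$ loop leads to $F$.
- From $F$, a $\mathrm{BCLE}_{10/3}(-1)$ leads to $R$ through a true loop, or to $B$ through a false loop. The parameter $-1$ corresponds to red probability $1/3$ [8].
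- From $B$, a $\mathrm{BCLE}_{24/5}(-2/5)$ leads to $W$ through a true loop, or to $F$ through a false loop.

Conformal radii multiply along the exploration. Put $\Theta=\frac\pi4\sqrt{(4-\kappa)^2+8\kappa x}$. For $\mathrm{CLE}_\kappa$, Ref. [9] gives $\mathbb E\,e^{xT}=-\cos(4\pi/\kappa)/\cos(4\Theta/\kappa)$. For $\mathrm{BCLE}_\kappa(\rho)$, Theorems 1.6 and 1.8 of Ref. [8] give, for $x<1-\kappa/8$,
$$\mathbb E[e^{xT};\text{true loop}]=\frac{\sin\frac{\pi(4-\kappa)}4\,\sin\frac{2\pi(\kappa-\rho-4)}\kappa}{\sin\frac{\pi(4-\kappa)}\kappa\,\sin\frac{\pi(\kappa-2\rho-4)}4}\;\frac{\sin\frac{(\kappa-2\rho-4)\Theta}{\kappa}}{\sin\Theta}.$$
False loops are obtained by $\rho\to\kappa-6-\rho$.

With $\theta=\frac\pi5\sqrt{1+60x}$ and $n_*=2\cos\frac\pi5$, the weights of the five steps are
$$w_{WF}=\frac{\sqrt3}{2\cos\frac{5\theta}6},\qquad w_{FR}=\frac{\sin\frac\theta3}{\sqrt3\sin\frac{5\theta}6},\qquad w_{FB}=\frac{n_*\sin\frac{2\theta}3}{\sqrt3\sin\frac{5\theta}6},$$
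$$w_{BW}=\frac{2\sin\frac\theta3}{n_*\sin\theta},\qquad w_{BF}=\frac{\sqrt3\sin\frac\theta2}{n_*\sin\theta}.$$
The total weight for going from $B$ to $F$ is
$$\tilde w=w_{BF}+w_{BW}w_{WF}=\frac{\sqrt3\tan\frac{5\theta}6}{2n_*\sin\frac\theta2},\qquad\text{so that}\qquad 1-w_{FB}\tilde w=\frac{(2\cos\theta-1)\sin\frac\theta3}{2\sin\frac\theta2\cos\frac{5\theta}6}.$$
Summing over the number of returns to $F$ gives, for $0\le x<4/135$,
$$\Psi(x)=\frac{w_{WF}\,w_{FR}}{1-w_{FB}\tilde w}=\frac1{f(\theta)}.\tag{6}$$

Now we use the three-color symmetry. Whatever its shape, $\gamma_1$ has color 2 or 3 with equal probability. In the second case the search for color 2 starts afresh inside it. Therefore $\Psi=\frac12\Phi+\frac12\Phi\Psi$, or
$$\Phi(x)=\frac2{1+f(\theta)}.\tag{7}$$
The Laplace transform of a positive measure converges up to its first real singularity. So (7) holds up to the first root $x_\infty$ of $f=-1$. Since $f(\pi/2)<-1$, we have $x_\infty<7/80$.

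### D. The multifractal spectrum

Repeating the construction inside $\gamma_1$ gives circuits $\gamma_1,\gamma_2,\dots$, whose logarithmic conformal radii form a random walk. By (5), each step multiplies $|G_{\rm walls}|^k$ by $2^{-k}$. The renewal condition for the exponent is
$$2^{-k}\Phi(x_k)=1,\tag{8}$$
which is Eq. (2). Sec. V and App. B turn this into the lattice statement (1).

There is an independent check. The signed average of (5) is the ordinary correlator, so its exponent should solve $-\frac12\Phi=1$, that is, $f=-2$. Indeed $f(3\pi/5)=-2$, and $\theta=3\pi/5$ gives the known spin dimension $2/15$.

At $k=1$ the root is $\theta=\pi/3$, so $x_1=4/135$ coincides with the two-color one-arm exponent of Ref. [8]. The typical exponent, defined as in Ref. [1] by $dx_k/dk$ at $k=0$, is
$$x_{\rm typ}=\frac{\ln2}{3\pi|f'(\pi/5)|}\simeq0.0368 .$$

## IV. Stability against measurement errors

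We compare the true configuration $\sigma$ with a sample $\sigma'$ from the conditioned ensemble. A bond that is a wall in only one of them is a *defect*. We will remove all defects from $\sigma'$ without changing its large circuits.

### A. Healing one group of defects

Suppose that a hexagonal annulus contains no defect and no pinch of $\sigma$. Take $\zeta$ and $\pi$ from Lemma 1(b), and replace $\sigma'$ by $\pi\sigma$ inside $\zeta$. This *heals* the hexagon. No defect remains in it, and nothing changes on or outside its boundary.

Healing also preserves which boundary sites are joined by monochromatic paths within the hexagon. To see this, note that every cluster crossing the annulus meets $\zeta$. The crossing clusters thus have distinct colors, both before and after healing, and no two of them can be joined through the hole. The connections between boundary sites are therefore those made within the annulus, whose walls have not changed.

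Consequently any circuit that enters the hexagon can be rerouted within it, in either direction of the replacement. Its color and its winding around outside points stay the same. Healing thus preserves the separating clusters of outside points, with their order and colors. **It preserves $N$.**

### B. Healing at all scales

Fix $K$ and let $\mathcal A=H(4KL)\setminus H(L/2)$. Let $\sigma'$ be sampled conditionally on the outcomes in $\mathcal A$ only. From now on, circuits in an annulus are understood to surround its center.

**Lemma 2.** *There are $\epsilon_0,\eta>0$, independent of $K$, such that for $\epsilon\le\epsilon_0$ the following holds with probability at least $1-C_KL^{-\eta}$. For any two circuits of $\sigma'$ at distance at least $L/4$ from the complement of $\mathcal A$, there are circuits of $\sigma$ within distance $L^{1-\eta}$ of them, with the same value of $N$.*

*Proof.* Let $D$ be the set of defects in $\mathcal A$. At each defect, the guess made from the outcome is wrong for $\sigma$ or for $\sigma'$. The two configurations have the same joint law with the outcomes. If a given set $F$ of bonds lies in $D$, one of them is guessed wrongly on at least half of $F$. Hence
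$$\mathbb P(F\subset D)\le(2\sqrt\epsilon)^{|F|}.\tag{9}$$
Note that $D$ is not independent of $\sigma$.

*The procedure.* Let $\ell_j=b^j$, with $b$ a large multiple of 4, and locate each bond by one of its endpoints. Set $D_0=D$. Call $e\in D_j$ *removable* if both of these conditions hold:

1. No bond of $D_j$ has distance from $e$ in the range $(4\ell_j,\ell_{j+1}]$.
2. $\sigma$ has no pinch in $H(e,\ell_{j+1}/4)\setminus H(e,8\ell_j)$.

Let $D_{j+1}$ be the set of bonds of $D_j$ that are not removable.

Let $\mathcal A_j$ be the part of $\mathcal A$ at distance at least $\ell_j$ from its complement. Suppose that all current defects in $\mathcal A_j$ belong to $D_j$. Any two removable bonds are either within $4\ell_j$ or more than $\ell_{j+1}$ apart. Choose a maximal family of removable bonds in $\mathcal A_{j+1}$ that are more than $\ell_{j+1}$ apart. Their hexagons $H(e,\ell_{j+1}/4)$ are disjoint, lie in $\mathcal A_j$, and cover all removable bonds in $\mathcal A_{j+1}$. Heal them. The remaining defects in $\mathcal A_{j+1}$ then belong to $D_{j+1}$, and we can continue.

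*The probability of survival.* A bond $e\in D_j$ has a *witness of level $j$*, defined recursively. At level 0 it is the defect $e$ itself. At level $j+1$ it is a level-$j$ witness for $e$, together with the reason that $e$ was not removable. This reason is either a pinched annulus, or a level-$j$ witness for a bond that violates condition 1.

By induction, a level-$j$ witness lies in $H(e,2\ell_j)$, even if the outer radii of its annuli are doubled. Two witnesses that are joined are therefore disjoint, and a new annulus encloses the previous witness. In particular the defects of a witness are distinct, and we can apply (3) to its annuli one at a time, smallest first.

By (ii), a specified witness with $a$ annuli has probability at most $q^a$, where $q=Cb^{-2.3}$. If it has $s$ defects, (9) also bounds its probability by $(2\sqrt\epsilon)^s$. We use the weighted geometric mean
$$q^{9a/10}\,(2\sqrt\epsilon)^{s/10},$$
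which requires no independence between defects and pinches.

Let $d_j/\ell_j^2$ be the sum of these weights over all possible level-$j$ witnesses for a given bond. There are $O(\ell_{j+1}^2)$ choices for the second bond in condition 1, so
$$d_0=(2\sqrt\epsilon)^{1/10},\qquad d_{j+1}\le b^2q^{9/10}d_j+Cb^4d_j^2 .\tag{10}$$
Since $2.3\times0.9>2$, we can fix $b$ so that $b^2q^{9/10}\le\frac14$. We then fix $\epsilon_0$ so that $Cb^4d_0\le\frac14$. Induction gives $d_j\le2^{-j}d_0$.

*Conclusion.* Put $\eta=1/(4\log_2b)$, and stop at the last level with $\ell_j\le L^{1-\eta}$. Then
$$\mathbb P(D_j\ne\emptyset)\le C_K(L/\ell_j)^2\,\ell_j^{-4\eta}\le C_K'L^{-\eta}.$$
If $D_j$ is empty, the healed configuration has the same walls as $\sigma$ in $\mathcal A_j$. Each rerouted circuit lies within $\sum_{i\le j}\ell_i/2\le\ell_j$ of the original, and $N$ has been preserved at each step. Lemma 1(a) transfers this value of $N$ to $\sigma$. ∎

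In RG language, (10) bounds the flow of the density of errors that could affect large scales. An isolated error can matter only at a pinch. This suggests that the error rate has RG eigenvalue $2-143/60=-23/60$ at $\mathcal S$. The proof uses only the bound.

### C. Reading $N$ from noisy outcomes

Inside $\mathcal A$, consider the three annuli
$$A=H(2KL)\setminus H(L),\quad A_-=H(2L)\setminus H(L),\quad A_+=H(2KL)\setminus H(KL),$$
each widened on both sides by an amount $w\le L/8$. We call this arrangement a *block* and define two variables.

- $N^+$ is the maximum of $N(\gamma,\gamma')$ over circuits in $A$. It is zero if there are none.
- $N^-$ is the minimum of $N(\gamma,\gamma')$ over circuits $\gamma\subset A_-$ and $\gamma'\subset A_+$. It is infinite if there is no such pair.

Let $\mathcal E_w$ be an event $\{N^+\ge n\}$ or $\{N^-\le n\}$. It increases with $w$. With $\ell=L^{1-\eta}$, Lemma 2 gives
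$$\mathbb P(\sigma'\in\mathcal E_w,\ \sigma\notin\mathcal E_w)\le C_KL^{-\eta}+\mathbb P(\mathcal E_{w+\ell})-\mathbb P(\mathcal E_w).$$
The last difference has average $O(\ell/L)$ over $w$. For any fixed $n_0$, we can therefore choose one $w$ that makes the right side $O(L^{-\eta})$ for all these events with $n\le n_0$.

The left side equals $\mathbb E[p(1-p)]$, where $p$ is the posterior probability of $\mathcal E_w$. The best guess errs with probability $\mathbb E\min(p,1-p)\le2\,\mathbb E[p(1-p)]$. Thus **the values of $N^\pm$ up to $n_0$ can be estimated from the outcomes in $\mathcal A$ with error probability $O(L^{-\eta})$.**

## V. Exponents throughout the strong-measurement phase

We now prove the Theorem. App. B derives from (8) that
$$\mathbb E\,2^{-kN^+}\le K^{-x_k+o(1)},\qquad\mathbb E\,2^{-kN^-}\ge K^{-x_k-o(1)},\tag{11}$$
when $L\to\infty$ first and then $K\to\infty$.

Fix $k$, then a small $\delta>0$, then a large $K$. Set $n_0=\lceil k^{-1}\log_2K\rceil$. Around both $o$ and $z$, place blocks at the scales $L=r^\delta(64K)^j$, $j\ge0$, for which $64KL\le r$. The total number of blocks is
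$$m=2(1-\delta)\frac{\ln r}{\ln 64K}+O(1).$$
By (3), the mean of a product of nonnegative block functions factorizes up to $C^{\pm m}=r^{O(1/\ln K)}$. Here and below, constants without a subscript do not depend on $K$. Each block estimate fails with probability at most $\xi=C_Kr^{-\eta\delta}$.

### A. Upper bound

Let $N_i=\min(N_i^+,n_0)$ in block $i$. Since $N(o,z)\ge\sum_iN_i$, Eq. (5) gives
$$|G_M|\le\mathbb E\Big[\prod_i2^{-N_i}\,\Big|\,M\Big].$$
For $k\ge1$, Jensen's inequality gives $\mathbb E|G_M|^k\le C^m\prod_i\mathbb E\,2^{-kN_i}$.

For $k<1$, let $\hat N_i\le n_0$ be the estimates and put $Z=\prod_i2^{-\hat N_i}$. Use the inequality $|G_M|^k\le Z^k+Z^{k-1}|G_M|$. Since $Z$ depends only on $M$, the mean of each term is bounded by the mean of a product of block factors. Each factor is bounded in terms of $n_0$, and equals $2^{-kN_i}$ when the estimate is correct.

In both cases (11) yields
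$$\mathbb E|G_M|^k\le2\left(CK^{-x_k+o(1)}\right)^m.\tag{12}$$

### B. Lower bound

By (11), for each block there is an $n_i\le n_0$ such that the event $E_i=\{N_i^-=n_i\}$ has probability $p_i$ obeying
$$2^{-kn_i}p_i\ge K^{-x_k-o(1)}.$$
Let $E=\bigcap_iE_i$, and let $\hat E$ be the event that all the estimates report $E_i$. Write $n=\sum_in_i$ and $P=\prod_ip_i$.

*The correlator on $E$.* In each block, condition on the outermost circuit in $A_-$, the innermost circuit in $A_+$, and the walls between them. These data determine $E$ and involve no bond in the remaining gaps.

Contracting each of these circuits to a site makes it a cut vertex. The walls in different gaps are therefore independent, and each gap is a Potts ferromagnet. In (5), each gap then contributes its spin correlator, which is the FK probability that its two ends are connected.

By positive association and RSW, this probability is at least $c$ between successive blocks, and at least $c_K$ between the two outermost blocks. For the gaps containing $o$ and $z$ it is at least $\pi_1$, the probability of an FK path from a site to distance $3r^\delta$. RSW gives $\pi_1\ge r^{-O(\delta)}$. Therefore
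$$(-1)^n\,\mathbb E[S_o\cdot S_z\,1_E]\ge c_K\,c^m\,\pi_1^2\,2^{-n}P.\tag{13}$$

*Replacing $E$ by $\hat E$.* Neither event involves the interiors of the hexagons of radius $r^\delta/2$ around $o$ and $z$. We may thus replace $S_o$ and $S_z$ by their means given the spins outside those interiors. These means are covariant vectors of length at most $C\pi_1$. Indeed, a spin averages to zero unless it is FK-connected to the boundary, and the conditional FK measure is dominated by the wired one.

Applying (4) to these vectors, with the circuits in the blocks, gives
$$\big|\mathbb E[S_o\cdot S_z(1_{\hat E}-1_E)]\big|\le C\pi_1^2\;\mathbb E\Big[|1_{\hat E}-1_E|\prod_ih_i\Big],$$
where $h_i=2^{-n_i}$ on $E_i$ and $h_i=1$ otherwise.

Let $B_i$ be the event that estimate $i$ fails. If $1_{\hat E}\ne1_E$, then $E_i$ or $B_i$ holds in every block, and some $B_i$ holds. So
$$|1_{\hat E}-1_E|\prod_ih_i\le\prod_i\big(2^{-n_i}1_{E_i}+1_{B_i}\big)-\prod_i2^{-n_i}1_{E_i}.$$
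Expand the right side and use (3) on each term. Since $2^{-n_i}p_i\ge c_K$, its mean is at most
$$C^m\left[(1+\xi/c_K)^m-1\right]2^{-n}P .$$
Relative to (13), the error is at most $r^{-\eta\delta+O(1/\ln K)}$. This tends to zero if $K$ is large enough in terms of $\delta$.

*From the mean to all moments.* The event $\hat E$ depends only on $M$. We have therefore shown the first of the bounds
$$\mathbb E[|G_M|1_{\hat E}]\ge r^{-O(\delta)}2^{-n}P,\qquad\mathbb E[G_M^21_{\hat E}]\le r^{O(\delta)}4^{-n}P,\qquad\mathbb P(\hat E)\le r^{O(\delta)}P.$$
The other two follow from the same expansion, using $G_M^2\le\mathbb E[\prod_ih_i^2|M]$.

By the Paley–Zygmund inequality, $|G_M|\ge r^{-O(\delta)}2^{-n}$ with probability at least $r^{-O(\delta)}P$. Hence
$$\mathbb E|G_M|^k\ge r^{-O(\delta)}2^{-kn}P\ge r^{-O(\delta)}\left(K^{-x_k-o(1)}\right)^m.\tag{14}$$
Taking $r\to\infty$, then $K\to\infty$, then $\delta\to0$ in (12) and (14) proves (1). The threshold $\epsilon_0$ came from Lemma 2 alone, so it is the same for all $k$. ∎

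## VI. Global phase diagram

Consider Gaussian measurements of arbitrary strength, and define
$$x_2(\lambda)=\liminf_{r\to\infty}\frac{-\ln\mathbb E_MG_M^2}{2\ln r}.$$
Adding noise can only decrease $\mathbb E_MG_M^2$. So $x_2(\lambda)$ is nonincreasing, and
$$0.0475\simeq x_2\le x_2(\lambda)\le\frac4{15}.\tag{15}$$
The Edwards–Anderson correlator $\mathbb E_MG_M^2$ thus lies between two power laws at every $\lambda$. In contrast with the Ising model, there is no replica-locked phase.

At weak measurement we obtain a stronger bound from the higher Nishimori identity of Refs. [3–5], whose derivation we recall. On each bond let $d\sigma\in\mathbb Z_3$ be the spin difference. Observe the three numbers $Y(s)=\delta_{s,d\sigma}+\text{noise}$, with independent Gaussian noises of variance $1/J$.

In terms of $h(s)=J[\delta_{s,0}+Y(s)]$, the joint weight of spins and outcomes in a finite system is
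$$\exp\sum_{\rm bonds}\Big[-\frac{|h|^2}{2J}+h(0)+h(d\sigma)\Big].$$
A second replica $\sigma'$ multiplies this by $e^{\sum h(d\sigma')}/\mathcal Z(h)$, where $\mathcal Z(h)$ is its partition function.

Now shift the argument of $h$ by $d\sigma'$ on each bond, which preserves $|h|^2$ and $\mathcal Z$. Summing over $\sigma'$ at fixed $\sigma-\sigma'$ cancels $\mathcal Z$ and leaves the original weight for $\sigma-\sigma'$. This difference is therefore a critical Potts configuration, and
$$\mathbb E_Y\big|\langle e^{2\pi i(\sigma_o-\sigma_z)/3}\rangle_Y\big|^2=\langle S_o\cdot S_z\rangle .$$

The combination $[2Y(0)-Y(1)-Y(2)+1]/3$ is a Gaussian bond-energy measurement of variance $2/3J$, that is, of strength $\lambda=3J/4$. By Jensen's inequality, $\mathbb E_MG_M^2\le\langle S_o\cdot S_z\rangle$ up to this strength. The bound passes to infinite volume by first retaining finitely many outcomes and then using martingale convergence. Hence
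$$x_2(\lambda)\ge\frac2{15}\qquad\text{for }\lambda\le\frac{3J}4 .\tag{16}$$

By the Theorem, $x_2(\lambda)$ equals the smaller constant $x_2$ for all sufficiently large $\lambda$. It must therefore be nonanalytic at some finite $\lambda_c\ge3J/4$. This establishes **a phase transition between two critical regimes**, as conjectured in Ref. [1]. We have not shown that there is only one such transition.

## VII. Aside: the effective central charge

This section is a Coulomb gas calculation and is not part of the Theorem. It uses standard finite-size scaling. It also uses the identification of the boundaries of one color, up to normalization, with the $\mathrm{SLE}_{10/3}$ loop measure (see Ref. [16]). The same measure describes the dilute $O(n)$ model at $n=n_*$.

By the definition in Ref. [1], the mean logarithm of the conditioned partition function, per unit area of a cylinder of circumference $L$, contains the term $\pi c_{\rm eff}/6L^2$. At $\mathcal S$ this logarithm is a local energy plus the logarithm of the number of colorings.

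Each connected net of walls admits two colorings once the color around it is fixed, because two colors at a branch point determine the third. By Euler's formula, the number of nets equals the number of clusters up to local terms. In turn, the number of clusters of one color is half the number of their boundary loops, plus a local Euler characteristic. Summing over the three colors,
$$\mathbb E\ln(\text{no. of colorings})=\tfrac32\ln2\;\mathbb E(\text{no. of loops bounding one color})+\text{local terms}.$$
Local terms with the lattice symmetry give no $1/L^2$ correction.

The loop density of the $O(n)$ model contains the term $\pi nc'(n)/6L^2$; compare the count of percolation clusters in Ref. [17]. With $n=-2\cos\pi g$ and $c=1-6(g-1)^2/g$, evaluated at $g=6/5$,
$$c'(n_*)=\frac{11}{12\pi\sin(\pi/5)} .$$

We fix the relative normalization using the loops that wind around the cylinder. Their density is the inverse of their mean spacing in logarithmic conformal radius. Put $t=2\cos\theta$. One $O(n_*)$ loop has transform $n_*/t$, and so does the passage from a red boundary to a blue one [6,9]. By Sec. III C, the passage back has transform
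$$\frac{\tilde w\,w_{FR}}{1-w_{FB}\tilde w}=\frac1{n_*(t-1)} .$$
A pair of Potts loops thus has transform $1/[t(t-1)]$. Comparing logarithmic derivatives at $t=n_*$ gives the density ratio $2/(\sqrt5\,n_*)$. Therefore
$$c_{\rm eff}^{\mathcal S}=\frac{3\ln2}{\sqrt5}\,c'(n_*)=\frac{11\ln2}{4\sqrt5\,\pi\sin(\pi/5)}\simeq0.462 .\tag{17}$$
This is below the value $\simeq0.80$ at the FK measurement point, consistent with the flow from that point to $\mathcal S$ proposed in Ref. [1].

## VIII. Outlook

**Other lattices.** Lemma 1 needs the measured bonds to form a triangulation. Given the same input, the Theorem also applies to the square-lattice model if one diagonal of each plaquette is measured too. Omitting the diagonals only loses information, so the upper bound in (1) for $k\ge1$ and the absence of locking survive. We expect equality of the exponents by universality, but have not proved it.

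**Thresholds.** We have not estimated $\epsilon_0$. Simulations could locate $\lambda_c$ and test whether the transition is in the universality class studied in Ref. [5].

**Four states.** For $Q=4$, two colors at a branch point no longer fix the third, and the four-arm exponent is expected to equal 2. Both the solution and the stability of $\mathcal S$ then need new arguments.

## Appendix A: Mixing for spin events

The outcomes are generated locally, so it suffices to prove (3) for two prescribed spin patterns. Let $\alpha$ be a pattern on $H(R)$, and $\beta$ a pattern on a finite set outside $H(2R)$.

In the Edwards–Sokal coupling, let $\mathcal C_1$ and $\mathcal C_2$ be the events that there is a dual FK circuit in $H(4R/3)\setminus H(R)$ and in $H(2R)\setminus H(5R/3)$, respectively. Prescribing spins wires equal colors together and forbids connections between unequal ones. The latter condition is decreasing, so the FK measure in the annulus is dominated by the wired one. By RSW, $\mathcal C_1\cap\mathcal C_2$ has probability at least $c$ given $\alpha$, given $\beta$, or given both.

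On this event the colorings of the two regions are independent given the FK bonds. The conditional probability of $(\alpha,\mathcal C_1)$ depends only on bonds in $H(4R/3)$. That of $(\beta,\mathcal C_2)$ depends only on bonds outside $H(5R/3)$. RSW implies that such separated FK observables factorize up to constants [13]. Hence
$$\mathbb P(\alpha,\beta)\asymp\mathbb P(\alpha,\beta,\mathcal C_1,\mathcal C_2)\asymp\mathbb P(\alpha,\mathcal C_1)\,\mathbb P(\beta,\mathcal C_2)\asymp\mathbb P(\alpha)\,\mathbb P(\beta).$$

## Appendix B: Block estimates

We derive (11). Widening the annuli increases $N^+$ and decreases $N^-$, so we may take $w=0$. By (3) we may work in a disc of radius $8KL$ with monochromatic boundary. We rescale it to the unit disc and let $L\to\infty$.

Let $e^{-T_i}$ be the conformal radius of $\gamma_i$, and let $\tau(t)$ be the first $i\ge0$ with $T_i>t$. By (8), weighting each step of the walk by $2^{-k}e^{x_kT}$ gives a probability law. It has exponential tails because $x_k<x_\infty$. Changing to this law gives
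$$\mathbb E\,2^{-k\tau(t)}\le e^{-x_kt},\qquad\mathbb E\big[2^{-k\tau(t)};\,T_{\tau(t)}\le t+C\big]\ge c\,e^{-x_kt}.\tag{B1}$$
The first bound holds for all real $t$ and the second for $t\ge0$.

We also use that $\gamma_1$ lies in any prescribed concentric round annulus with positive probability. This follows from RSW. Require an FK circuit in the annulus that is joined to the boundary, and a separate FK circuit of another color just inside it.

*Upper bound.* The annulus $A$ contains a round annulus with radii $a/K$ and $a'$, for fixed $a,a'$. Let $I$ be the first index for which $\gamma_I$ lies within radius $a'$. By Koebe's quarter theorem, all $\gamma_i$ with $I\le i<\tau(t)$ lie in $A$, for a suitable $t=\ln K-O(1)$. Thus $N^+\ge\tau(t)-I-1$. The Markov property at $I$ and (B1) give
$$\mathbb E\,2^{-kN^+}\le CK^{-x_k}\,\mathbb E\,e^{x_kT_I},\qquad\mathbb E\,e^{x_kT_I}\le\Phi(x_k)\sum_{i\ge0}\mathbb E[e^{x_kT_i};\,i<I].$$

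If $i<I$ and $T_i>s$, then $\gamma_i$ contains a monochromatic crossing from radius $e^{-s}$ to radius $a'$. By (ii), this has probability at most $e^{-(7/80-o(1))s}$. The index $I$ has a geometric tail, since by the Schwarz lemma each new circuit lies within radius $a'$ with probability at least $c$. As $x_k<7/80$, Hölder's inequality shows that the sum is finite.

*Lower bound.* First require $\gamma_1\subset A_+$, which has probability at least $c$. Then run the walk until $\tau=\tau(t)$, with $t=\ln K-C'$, and require an overshoot of at most $C$.

For large fixed $C'$, the radius of $A_-$ is a small fraction of the conformal radius of $\gamma_\tau$, and this fraction is bounded below. By Koebe's distortion theorem, the uniformizing map of $\gamma_\tau$ sends $A_-$ to a set containing a round annulus of fixed modulus, with radius bounded below. So $\gamma_{\tau+1}\subset A_-$ with conditional probability at least $c$.

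On these events $N^-\le\tau$. The second bound in (B1) then gives $\mathbb E\,2^{-kN^-}\ge cK^{-x_k}$.
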